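\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ce}{{\mathbb C}}
\renewcommand{\Re}{{\mathbb R}}
\newcommand{\Qe}{{\mathbb Q}}
\newcommand{\Ze}{{\mathbb Z}}
\newcommand{\Te}{{\mathbb T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\op}{{\rm op}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cel}{{\rm cel}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
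\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Classification of twisted group algebras]
{Isomorphism and Morita equivalence of twisted group $C^*$-algebras of countable abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L35; Secondary 46L80, 46L87}

\begin{abstract}
We classify the twisted group $C^*$-algebras of all countable abelian groups, both up to isomorphism and up to strong Morita equivalence. The invariant is ordered $K$-theory, regarded as a module over the $K$-theory of the center. This extends Elliott and Li's Morita classification for finitely generated groups. As an application, we show that all $n$-dimensional noncommutative tori are isomorphic to their opposite algebras if and only if $n\le 4$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro:sec}

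Let $G$ be a countable abelian group and $\sigma$ a $2$-cocycle on $G$ with values in $\Te$. The twisted group $C^*$-algebra $C^*(G;\sigma)$ is generated universally by unitaries $u_g$, $g\in G$, with
\[
u_gu_k=\sigma(g,k)u_{g+k}.
\]
For $G=\Ze^n$ one obtains the $n$-dimensional noncommutative tori $A_\theta$, where $\theta$ runs over the set $\cT_n$ of real skew-symmetric $n\times n$ matrices and the generators commute up to the scalars $e(\theta_{jk})$. Here $e(t)=e^{2\pi it}$.

The isomorphism problem for these algebras is well understood at two extremes. The rational tori were classified by Disney, Elliott, Kumjian, and Raeburn \cite{DEKR}; see also \cite{Chirvasitu}. The simple tori are classified by $K$-theory, by work of Rieffel \cite{Rieffel81} in dimension two and of Phillips \cite{Phillips06} in general, and simple algebras now fall under a general classification theory (see \cite{CGSTW} and its references). For partial results on other tori see \cite{Thomsen87}. Among groups that are not finitely generated, the case $G=\Ze[1/p]^2$ has been treated in \cite{LP,CGR}.

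Without assuming simplicity, Elliott and Li \cite[Theorem 1.1]{EL} proved that for finitely generated $G$ the ordered $K_0$-group and the center determine $C^*(G;\sigma)$ up to strong Morita equivalence. They raised the problem of passing to arbitrary countable abelian groups. They also recalled the old question whether a noncommutative torus must be isomorphic to its opposite algebra. Phillips answered this affirmatively for simple tori, and noted that the nonsimple case remained open \cite{Phillips06}.

In this paper we solve the Morita equivalence problem and the isomorphism problem for all countable abelian groups. One more piece of structure is needed. If $A$ is a unital $C^*$-algebra with center $Z(A)$, then the multiplication map $Z(A)\otimes A\to A$ makes $K_*(A)=K_0(A)\oplus K_1(A)$ a graded module over the ring $K_*(Z(A))$.

\begin{theorem}\label{main:thm}
Let $A$ and $D$ be twisted group $C^*$-algebras of countable abelian groups.
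\begin{enumerate}
\item $A$ and $D$ are strongly Morita equivalent if and only if there are a $*$-isomorphism $\gamma:Z(A)\to Z(D)$ and a graded group isomorphism $\Phi:K_*(A)\to K_*(D)$ such that $\Phi(K_0(A)_+)=K_0(D)_+$ and
\[
\Phi(\xi\cdot a)=\gamma_*(\xi)\cdot\Phi(a)\qquad(\xi\in K_*(Z(A)),\ a\in K_*(A)).
\]
\item $A$ and $D$ are isomorphic if and only if there is such a pair with $\Phi[1_A]=[1_D]$.
\end{enumerate}
\end{theorem}

Countability cannot be omitted (Remark~\ref{countable:remark}). For finitely generated groups the module is free, which is why it does not appear in \cite{EL}. Even then, the position of the unit in the module carries new information. For noncommutative tori, part (2) becomes an explicit statement about exterior algebras (Corollary~\ref{tori:coro}), and it leads to the answer to the question on opposite algebras.

\begin{theorem}\label{opposite:thm}
Every noncommutative torus of dimension at most $4$ is isomorphic to its opposite algebra. For each $n\ge5$ there is an $n$-dimensional noncommutative torus that is not.
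\end{theorem}

For infinitely generated groups even the weaker symmetry obtained in \cite[Corollary 1.2]{EL} can fail.

\begin{theorem}\label{Morita opposite:thm}
There are a subgroup $G$ of $\Qe^3$ and a $2$-cocycle $\sigma$ on $G$ such that $C^*(G;\sigma)$ is not strongly Morita equivalent to its opposite algebra.
\end{theorem}

An algebra and its opposite have isomorphic centers and $K$-groups, with the same order and unit. Hence the module structure cannot be dropped from either part of Theorem~\ref{main:thm}, and the theorem of Elliott and Li does not extend verbatim to countable groups.

The proof of Theorem~\ref{main:thm} has two steps. In the first we enlarge a given finitely generated subgroup of $G$, inside the sequence algebra of $A$, so that it acquires no central elements beyond those of $G$. The structure theorems of Elliott--Li and Phillips apply to the enlarged group. They show that, unless $A$ is homogeneous, its stabilization is approximated by tensor products of $Z(A)$ with circle algebras, after a reduction to the case where the spectrum of $Z(A)$ is connected. The second step is an intertwining argument over the center, modelled on Elliott's classification of inductive limits of circle algebras \cite{Elliott93}. As in the work of Nielsen and Thomsen \cite{NT}, it has to keep track of the de la Harpe--Skandalis determinant \cite{HS}. The dual action gives a normalization of this determinant, and for this reason no determinant appears in the invariant.

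Section~\ref{prelim:sec} fixes notation and makes a first reduction. The approximation result is proved in Section~\ref{local:sec}, and the uniqueness theorem for the intertwining in Section~\ref{unique:sec}. We prove Theorem~\ref{main:thm} in Section~\ref{class:sec}, and Theorems~\ref{opposite:thm} and \ref{Morita opposite:thm} in Section~\ref{opposite:sec}.

\section{Preliminaries}\label{prelim:sec}

\subsection{Twisted group algebras}\label{group:subsec}

Let $A=C^*(G;\sigma)$, a separable nuclear $C^*$-algebra. Put $\sigma^*(g,k)=\sigma(g,k)\sigma(k,g)^{-1}$, so that $u_gu_ku_g^*=\sigma^*(g,k)u_k$. The \emph{radical} of $\sigma$ is
\[
H=\{h\in G:\sigma^*(h,G)=1\}.
\]
Cohomology classes of cocycles correspond bijectively to alternating bicharacters $\sigma^*$ (see \cite{OPT}). We may therefore assume that $\sigma$ is pulled back from a normalized cocycle on $G/H$. The center of $A$ is then
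\[
R=C^*(H)=C(X),\qquad X=\hat H.
\]
The dual action $\alpha$ of $\hat G$ permutes the fibres of $A$ over $X$ transitively. Each fibre is isomorphic to $C^*(G/H;\sigma)$, which is simple and has a unique tracial state \cite{Slawny}.

Let $E:A\to R$ be the conditional expectation that kills $u_g$ for $g\notin H$. Then $\tau_x(a)=E(a)(x)$ is the trace of the fibre at $x$, and every tracial state of $A$ factors through $E$. Write $A^s=A\otimes\cK$. We extend $E$ and $\tau_x$, using the unnormalized trace of $\cK$, to $pA^sp$ for every projection $p\in A^s$.

Suppose that $H$ is torsion-free, so that $X$ is connected. For a projection $p$ the continuous function $E(p)$ takes its values in the countable trace range of $K_0(C^*(G/H;\sigma))$. It is therefore a constant, which we call $\tau(p)$. Thus all tracial states induce the same map $\tau:K_0(A)\to\Re$, and every nonzero projection in $A^s$ is full.

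\subsection{Circle algebras}\label{circle:subsec}

A \emph{circle algebra} is a finite direct sum $C=\bigoplus_iM_{n_i}(C(\Te))$. We write $e_i$ for the first diagonal matrix unit of the $i$th summand, and $z_i$ for the canonical unitary generator of $e_iCe_i$. Homomorphisms between $C^*$-algebras are $*$-homomorphisms and need not be unital. Circle algebras are semiprojective. So a homomorphism from $C$ to the closure of an increasing union of subalgebras can be approximated by homomorphisms into these subalgebras. Likewise, a homomorphism from $C$ to a sequence algebra $A_\infty=\ell^\infty(A)/c_0(A)$ lifts to a sequence of homomorphisms.

A homomorphism $\phi:C\to A^s$ has an $R$-linear extension
\[
\tilde\phi:R\otimes C\to A^s,\qquad f\otimes c\mapsto f\phi(c).
\]
Let $\mu$ be a positive bounded trace on $C$. We say that $\phi$ is \emph{$(\cG,\delta)$-close to $\mu$} if $\|E\phi(c)-\mu(c)1\|<\delta$ for all $c$ in the finite set $\cG\subset C$. We write $E\phi_k\to\mu$ if $\|E\phi_k(c)-\mu(c)1\|\to0$ for all $c\in C$. In that case $E\tilde\phi_k(y)\to(\id\otimes\mu)(y)$ for all $y\in R\otimes C$.

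The following is the known structure theory on which we rely.

\begin{theorem}[Elliott--Li, Phillips]\label{known:thm}
Suppose that $G$ is finitely generated and $H$ is torsion-free. Then there is a $C(X)$-linear isomorphism
\[
A\otimes\cK\cong C(X)\otimes B\otimes\cK,
\]
where $B$ is a simple noncommutative torus of dimension $\rank(G)-\rank(H)$. If this number is $0$, then $B=\Ce$. Otherwise it is at least $2$, and $B$ is the closure of an increasing sequence of unital circle subalgebras.
\end{theorem}

The Morita equivalence is \cite[Theorem 5.1 and Lemma 5.3]{EL}. It gives a stable isomorphism by \cite{BGR}, which becomes $C(X)$-linear once the centers are identified by means of it. The last assertion is the main theorem of \cite{Phillips06}, together with the fact that the connecting maps of a simple infinite-dimensional limit of circle algebras can be taken injective \cite{NT}.

\subsection{Reduction to connected centers}\label{reduction:subsec}

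An equivalence bimodule identifies the centers of two unital algebras, and the order isomorphism that it induces on $K$-theory respects the module structures. This gives the ``only if'' parts of Theorem~\ref{main:thm}.

If $H$ is torsion-free, then $K_*(R)$ is the exterior algebra $\Lambda H$ generated by the classes $[u_h]$, and every unitary in $R$ is homotopic to exactly one $u_h$. Both facts follow by writing $X$ as an inverse limit of tori.

\begin{lemma}\label{reduction:lemma}
It suffices to prove the ``if'' parts of Theorem~\ref{main:thm} when $A$ and $D$ have the same torsion-free radical $H$ and $\gamma$ is the identity of $C(\hat H)$.
\end{lemma}
\begin{proof}
Let $T$ be the torsion subgroup of $H$. Then $Y=\hat T$ is the space of components of $X$. Let $\pi:A\to A^\circ=C^*(G/T;\sigma)$ be the quotient map. The radical for $A^\circ$ is $H/T$, which is torsion-free. As $Y$ is zero-dimensional, the open surjection $\hat G\to Y$ has a continuous section $s$ \cite{Michael}. The map sending $a$ to the function $y\mapsto\pi(\alpha_{s(y)}(a))$ is $C(Y)$-linear and is an isomorphism on each fibre over $Y$. Hence $A\cong C(Y)\otimes A^\circ$, and in the same way $D\cong C(Y')\otimes D^\circ$.

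The isomorphism $\gamma$ gives a homeomorphism $Y\cong Y'$, and identifies corresponding components of the spectra of the centers. Fix $y\in Y$. We have $K_*(A)=C(Y,\Ze)\otimes K_*(A^\circ)$. Dividing by the multiples of the central projections that vanish at $y$ gives $K_*(A^\circ)$, with its positive cone, unit, and module structure. So $(\gamma,\Phi)$ induces a pair of the same kind for $A^\circ$ and $D^\circ$. We may therefore assume that the radicals $H$ and $H'$ are torsion-free.

Now $\gamma(u_h)$ is homotopic to $u_{\varrho(h)}$ for a group isomorphism $\varrho:H\to H'$. The $*$-isomorphism induced by $\varrho$ acts on $K$-theory as $\gamma$ does. Replace $\gamma$ by it, and identify $H$ with $H'$ through $\varrho$.
\end{proof}

\section{Local structure}\label{local:sec}

In this section and the next, $H$ is torsion-free and $G/H$ is infinite. Our goal here is the following approximation property.

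\begin{proposition}\label{local:prop}
Let $C$ be a circle algebra and $\phi:C\to A^s$ a homomorphism. Let $F\subset C$ and $S\subset A^s$ be finite, and let $\ep>0$. Then there are a circle algebra $C'$ with a faithful trace $\mu'$, a homomorphism $\iota:C\to R\otimes C'$, a finite set $S'\subset R\otimes C'$, and homomorphisms $\phi'_k:C'\to A^s$, $k\ge1$, such that:
\begin{enumerate}
\item $E\phi'_k\to\mu'$;
\item $\|\tilde\phi'_k\iota(c)-\phi(c)\|<\ep$ for all $c\in F$ and all $k$;
\item every element of $S$ is within $\ep$ of $\tilde\phi'_k(S')$, for all $k$.
\end{enumerate}
\end{proposition}

Put $Q=G/H$ and define $\beta:Q\to\hat Q$ by $\beta(y)=\sigma^*(y,\cdot)$. Since $\sigma^*$ is nondegenerate on $Q$, the map $\beta$ is injective and has dense image. For nonrational noncommutative tori the next lemma is due to Blackadar, Kumjian, and Rørdam \cite{BKR}, and we follow their idea of using approximately central rotation algebras.

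\begin{lemma}\label{divisible:lemma}
For every $N\ge2$ there is a unital homomorphism $M_N\oplus M_{N+1}\to A_\infty\cap A'$. In particular, $A$ is approximately divisible.
\end{lemma}
\begin{proof}
Let $U$ be an open neighbourhood of the identity in $\hat Q$. Since $\hat Q$ has no isolated points, $\beta^{-1}(U)$ is infinite. By the Riemann--Lebesgue lemma it contains an element $y$ with
\[
\Big|\int_U\chi(y)\,d\chi\Big|<\frac12\int_Ud\chi.
\]
So $\chi(y)$ has real part less than $1/2$ for some $\chi\in U$. By density we can take $\chi=\beta(y')$. Let $U$ shrink to the identity, lift $y$ and $y'$ to $G$, and pass to a subsequence. The corresponding canonical unitaries form two central sequences whose commutator converges to a scalar $e(\vartheta)\ne1$. So the rotation algebra $A_\vartheta$ maps unitally into $A_\infty\cap A'$. By reindexing, so does each tensor power $A_\vartheta^{\otimes r}$.

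It remains to map $M_N\oplus M_{N+1}$ unitally into some $A_\vartheta^{\otimes r}$. For any class $c\in K_0(A_\vartheta^{\otimes r})$ we have
\[
[1]=Na+(N+1)b,\qquad a=(N+1)c-[1],\quad b=[1]-Nc.
\]
Choose $c$ with trace near the midpoint of $[1/(N+1),1/N]$. If $\vartheta$ is irrational, take $r=1$. Then $a$ and $b$ are classes of projections and cancellation holds \cite{Rieffel83}, which gives the homomorphism. If $\vartheta$ has denominator $q\ge2$, then $A_\vartheta^{\otimes r}$ is the endomorphism algebra of a vector bundle of rank $q^r$ over $\Te^{2r}$. For large $r$ such a $c$ exists, and $a$ and $b$ have rank greater than $2r$. The same conclusion then follows from the stable range theorems for vector bundles.
\end{proof}

\begin{corollary}\label{regular:coro}
The following hold.
\begin{enumerate}
\item Projections in $A^s$ with the same $K_0$-class are equivalent.
\item For every nonzero projection $p\in A^s$, the natural map $U(pA^sp)/U_0(pA^sp)\to K_1(A)$ is bijective.
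\item Let $p,q\in A^s$ be projections and let $a\in qA^sq$ be positive. If $\tau(p)<\lim_k\tau_x(a^{1/k})$ for all $x\in X$, then $p$ is equivalent to a projection in $\overline{aA^sa}$.
\item The group $\tau(K_0(A))$ is dense in $\Re$, and $K_0(A)_+=\{0\}\cup\{\xi:\tau(\xi)>0\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The algebra $A$ is $\cZ$-stable by Lemma~\ref{divisible:lemma} and \cite{TW08}, and so are the corners of $A^s$ \cite{TW07}. Nonzero projections are full, so (1) and (2) are \cite[Theorems 1 and 2]{Jiang}. In (3) the element $a$ is nonzero in every fibre, hence full. The assertion is then strict comparison, which holds because the Cuntz semigroup of a $\cZ$-stable algebra is almost unperforated \cite{Rordam04} and quasitraces on $A$ are traces \cite{Haagerup}. Finally, (4) follows from Lemma~\ref{divisible:lemma} and (3).
\end{proof}

For a finitely generated subgroup $G_0$ of $G$, put
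\[
A_0=C^*(G_0;\sigma),\qquad H_0=H\cap G_0,\qquad X_0=\hat H_0.
\]
The center of $A_0$ may be larger than $C(X_0)$, and this may persist for all larger finitely generated subgroups. The next lemma removes the excess by working in $A_\infty$.

\begin{lemma}\label{envelope:lemma}
There are a unital $C^*$-algebra $A_1\supset A_0$ with center $C(X_0)$, a unital homomorphism $\pi:A_1\to A_\infty$ extending the inclusion of $A_0$, and a $C(X_0)$-linear isomorphism
\[
A_1\otimes\cK\cong C(X_0)\otimes B\otimes\cK,
\]
where $B$ is an infinite-dimensional simple noncommutative torus. Every tracial state of $A_1$ factors through a center-valued trace $E_1$ that extends $E|_{A_0}$. Under the isomorphism, $E_1$ becomes $\id\otimes\mu$, where $\mu$ is a positive multiple of the trace of $B\otimes\cK$.
\end{lemma}
\begin{proof}
The group $G_0/H_0$ is finitely generated. So there are characters $\chi_1,\dots,\chi_s$ of $Q$, with $s\ge2$, that separate its points. Choose $y_{j,k}\in G$ whose images under $\beta$ converge to $\chi_j$ as $k\to\infty$. After passing to a subsequence, each $\sigma^*(y_{i,k},y_{j,k})$ converges as well. The unitaries $w_j=(u_{y_{j,k}})_k\in A_\infty$ then commute up to scalars, and $w_ju_gw_j^*=\chi_j(g)u_g$.

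We can change these scalars at will. Given a separable subset of $A_\infty$ and $t\in\Re$, its commutant in $A_\infty$ contains two unitaries with commutator $e(t)$. Indeed, in the $k$th coordinate take clock and shift matrices, with angle within $1/k$ of $t$, in a sufficiently central copy of $M_k\oplus M_{k+1}$ given by Lemma~\ref{divisible:lemma}. Do this successively for each pair $i<j$, and multiply $w_i$ and $w_j$ by the two unitaries obtained. For any prescribed $\theta\in\cT_s$ this gives unitaries $v_j\in A_\infty$ with
\begin{equation}\label{relations:eq}
v_ju_gv_j^*=\chi_j(g)u_g\quad(g\in G_0),\qquad v_iv_j=e(\theta_{ij})v_jv_i.
\end{equation}
Choose the $\theta_{ij}$, $i<j$, linearly independent over $\Ze$ modulo the countable group of those $t$ for which $e(t)$ lies in the group generated by the sets $\chi_j(G_0)$.

Let $A_1$ be the twisted group algebra of $G_0\oplus\Ze^s$ generated by $A_0$ and by unitaries satisfying \eqref{relations:eq}. Let $\pi$ be the resulting map to $A_\infty$. If $(g,m)$ lies in the radical, then
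\[
\chi_j(g)\,e\Big(\sum_i\theta_{ji}m_i\Big)=1\qquad(1\le j\le s).
\]
Since $s\ge2$, independence forces $m=0$, and then $g\in H_0$. So the radical is exactly $H_0$, and Theorem~\ref{known:thm} gives the isomorphism.

Let $E_1$ be the expectation of Subsection~\ref{group:subsec} for $A_1$. It extends $E|_{A_0}$. On each fibre it is a multiple of the unique trace of $B\otimes\cK$. The multiple does not depend on the fibre, because $E_1$ is constant on projections.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local:prop}]
For large $G_0$, we can approximate $\phi$ on $F$ by a homomorphism into $A_0\otimes\cK$, and $S$ by a subset of $A_0\otimes\cK$. Apply Lemma~\ref{envelope:lemma} and identify $A_1\otimes\cK$ with $C(X_0)\otimes B\otimes\cK$. By Theorem~\ref{known:thm} we can approximate once more, by a homomorphism $\iota:C\to C(X_0)\otimes C'$ and a finite set $S'\subset C(X_0)\otimes C'$. Here $C'$ is a circle subalgebra of $B\otimes\cK$. Put $\mu'=\mu|_{C'}$, which is faithful. After changing the identification by an inner automorphism close to the identity, we may assume that $C(X_0)\otimes C'\subset M_r(A_1)$ for some $r$.

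Lift $\pi|_{C'}:C'\to M_r(A)_\infty$ to homomorphisms $\phi'_k:C'\to M_r(A)$. Since $\pi$ is the inclusion on $C(X_0)$, the sequence $(\tilde\phi'_k)$ represents $\pi$ on $C(X_0)\otimes C'$. Since $\pi$ is the inclusion on $A_0$, conditions (2) and (3) hold after finitely many $k$ are discarded.

Finally, let $(x_k)$ be any sequence in $X$. Any limit of the $\tau_{x_k}$ along a free ultrafilter is a tracial state of $A_\infty$. Its composition with $\pi$ factors through $E_1$, and so takes the value $\mu'(c)$ at $c\in C'$. This proves (1).
\end{proof}

\section{Determinants and uniqueness}\label{unique:sec}

Let $V=C(X,\Re)/\Re$, with the quotient norm. We first extend the de la Harpe--Skandalis determinant, taken modulo constants, to unitaries with arbitrary $K_1$-class.

\begin{lemma}\label{det:lemma}
There are continuous group homomorphisms $\Delta:U(pA^sp)\to V$, one for each projection $p\in A^s$, which are invariant under conjugation by partial isometries and additive on orthogonal sums, and which have the following properties.
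\begin{enumerate}
\item $\Delta(e^{ih})=E(h)+\Re$ for self-adjoint $h\in pA^sp$. In particular, $\|\Delta(u)-\Delta(v)\|\le2\tau(p)\|u-v\|$ if $\|u-v\|<1$.
\item $\Delta(q\otimes u)=\rank(q)\Delta(u)$ for a projection $q\in M_r(R)$ and $u\in U(pA^sp)$.
\item $\Delta(z\otimes p)=\tau(p)f+\Re$ if $z\in U(M_r(R))$ and $\det z=u_he^{if}$, with $h\in H$ and $f\in C(X,\Re)$.
\end{enumerate}
In (2) and (3) the tensor products are taken over $R$.
\end{lemma}
\begin{proof}
Call an element of $M_r(A)$ smooth if it lies in $M_r(A_0)$ for some finitely generated $G_0$ and is smooth for the dual action there. The smooth elements form a dense $*$-subalgebra that is closed under holomorphic functional calculus. For $\xi\in\Hom(G,\Re)$ let $\delta_\xi$ be the derivation with $\delta_\xi u_g=i\xi(g)u_g$. These derivations commute with each other and with $E$.

For a smooth unitary $u\in M_r(A)$ put
\[
\omega_\xi(u)=-iE(u^*\delta_\xi u).
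\]
This is a smooth real function on some torus $X_0$. It is linear in $\xi$, and additive in $u$ because $E$ is a trace. The trace property also gives $\delta_\eta\omega_\xi(u)=\delta_\xi\omega_\eta(u)$. In terms of Fourier coefficients,
\[
\eta(h)\hat\omega_\xi(h)=\xi(h)\hat\omega_\eta(h)\qquad(h\in H_0).
\]
Since $H_0$ is free, there are finitely many $\xi_j$ with $\max_j|\xi_j(h)|\ge1$ for all nonzero $h\in H_0$. So the numbers $\hat\omega_\xi(h)/(i\xi(h))$, for $h\ne0$ and $\xi(h)\ne0$, do not depend on $\xi$ and decay rapidly. They are the Fourier coefficients of a smooth real function $f$, unique up to a constant, such that $\omega_\xi(u)-\delta_\xi f$ is constant for every $\xi$. Put $\Delta(u)=f+\Re$.

The map $\Delta$ is a homomorphism, and $\Delta(u\oplus1)=\Delta(u)$. For smooth self-adjoint $h$ we have $\omega_\xi(e^{ih})=\delta_\xi E(h)$. Hence (1) holds for smooth elements, and $\Delta$ extends by uniform continuity to a homomorphism on $U(M_r(A))$ satisfying (1). For $u\in U(pA^sp)$, choose $v$ with $v^*v=p$ and $vv^*\in M_r(A)$, and put $\Delta(u)=\Delta(vuv^*+1-vv^*)$. This does not depend on $v$, since $\Delta$ is invariant under conjugation.

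By continuity it is enough to check (2) and (3) for smooth elements, and in (2) for $u$ unitary in a matrix algebra over $A$. We have $\tr(\delta_\xi q)=\tr(q\delta_\xi q)=0$. Since $E(p)$ is constant, also $E(\delta_\xi p)=E(p\delta_\xi p)=0$. Expanding now gives
\begin{align*}
\omega_\xi(1+q\otimes(u-1))&=\rank(q)\,\omega_\xi(u),\\
\omega_\xi(1+(z-1)\otimes p)&=-i\tau(p)\,\tr(z^*\delta_\xi z)=\tau(p)(\xi(h)+\delta_\xi f).\qedhere
\end{align*}
\end{proof}

The main result of this section is the following uniqueness theorem.

\begin{proposition}\label{unique:prop}
Let $C$ be a circle algebra with a faithful trace $\mu$, let $F\subset C$ be finite, and let $\ep>0$. There are a finite set $\cG\subset C$ and $\delta>0$ with the following property. Suppose that $\phi,\psi:C\to A^s$ are homomorphisms that are $(\cG,\delta)$-close to $\mu$, that they agree on $K_*(C)$, and that
\[
\|\Delta\phi(z_i)-\Delta\psi(z_i)\|<\delta\quad\text{for all }i.
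\]
Then there is a unitary $w$ in the unitization of $A^s$ with $\|w\psi(c)w^*-\phi(c)\|<\ep$ for all $c\in F$.
\end{proposition}

We need two lemmas. The exponential length $\cel(u)$ of a unitary $u$ is the infimum of the lengths of unitary paths from $1$ to $u$. Equivalently, it is the infimum of $\sum\|h_j\|$ over factorizations $u=\prod e^{ih_j}$ with $h_j$ self-adjoint. We use the following result of Phillips \cite[Theorem 3.3]{Phillips94}. For every $d$ there is $M(d)$ such that, if $Y$ is a compact manifold of dimension $d$ and $N\ge M(d)$, then every null-homotopic map $Y\to\SU(N)$ has exponential length at most $6\pi$ in $M_N(C(Y))$.

\begin{lemma}\label{length:lemma}
Let $p\le q$ be projections in $A^s$ with $0\ne p\ne q$, and let $w\in U(pA^sp)$ have trivial $K_1$-class. Then, in $qA^sq$,
\[
\cel(w+q-p)\le8\pi+\|\Delta(w)\|/\tau(p).
\]
\end{lemma}
\begin{proof}
By Corollary~\ref{regular:coro}(2), $w=\prod_je^{ih_j}$ with $h_j\in pA^sp$ self-adjoint. Write $\sum E(h_j)=c+f$, with $c\in\Re$ and $\|f\|=\|\Delta(w)\|$. The central unitary $e^{i(c+f)/\tau(p)}p$ has length at most $\pi+\|f\|/\tau(p)$. Dividing by it, we may assume that $\sum E(h_j)=0$, and we must show that the length is at most $7\pi$.

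After a unitary conjugation and an arbitrarily small perturbation, $p$, $q$, and the $h_j$ lie in $M_r(A_0)$ for some finitely generated $G_0$. The norm of $\sum E(h_j)$ is then arbitrarily small. Take $A_1$ and $\pi$ from Lemma~\ref{envelope:lemma}. It suffices to bound the length by $6\pi+1$ in $qM_r(A_1)q$. Indeed, we can apply $\pi$ to a factorization into exponentials, lift the exponents without increasing their norms, and take a distant coordinate.

Write $B$ as the closure of an increasing sequence of unital circle subalgebras $B_m$. After a second conjugation and perturbation, all our elements lie in $C(X_0)\otimes B_m\otimes M_l$. This is a direct sum of matrix algebras over $C(Y)$, where $Y=X_0\times\Te$. Put $d=\dim Y$ and let $m$ increase. Since $B$ is simple and infinite-dimensional, the ranks of $p$ and $q-p$ in all summands tend to infinity. Since $B$ has a unique tracial state, the functions
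\[
g=\tr\Big(\sum_jh_j\Big)\Big/\rank(p)
\]
on the copies of $Y$ converge uniformly to $E_1(\sum h_j)/\tau(p)$. So we may assume that $\|g\|<1/2$, and that in every summand $\rank(p)\ge M(d)$ and $\rank(q-p)\ge2d$.

Work in one summand. The bundle $p$ becomes trivial after adding a bundle of rank $d$, and the latter embeds in $q-p$. So there is a trivial projection $p'$ with $p\le p'\le q$. The path
\[
t\mapsto e^{-itg}\prod_je^{ith_j}+(p'-p),\qquad 0\le t\le1,
\]
consists of unitaries of determinant $1$ in the corner of $p'$. By Phillips's theorem its endpoint has length at most $6\pi$. Multiplying back by $e^{ig}$ adds less than $1/2$ to the length.
\end{proof}

The last part of the next proof is a standard telescoping argument; compare \cite{Elliott93,Lin93}. The fact that $y\oplus y^*$ is a limit of exponentials is from \cite{Phillips91}.

\begin{lemma}\label{unitary:lemma}
Let $\nu$ be a probability measure on $\Te$ with full support, and let $\ep>0$. There are a weak$^*$ neighbourhood $\cU$ of $\nu$ and $\delta>0$ with the following property. Let $p\in A^s$ be a nonzero projection and $u,v\in U(pA^sp)$. Suppose that the spectral distributions of $u$ and $v$ with respect to $\tau_x/\tau(p)$ lie in $\cU$ for all $x\in X$, that $[u]=[v]$ in $K_1(A)$, and that $\|\Delta(u)-\Delta(v)\|\le\delta\tau(p)$. Then $\|wvw^*-u\|<\ep$ for some $w\in U(pA^sp)$.
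\end{lemma}
\begin{proof}
Rescale the traces so that $\tau(p)=1$. All constants implied by $O(\cdot)$ are universal. Fix an even integer $n$; we shall obtain the error $O(1/n)$. Let $m>0$ be the least $\nu$-measure of an open arc of length $\pi/n$ centered at an $n$th root of unity. Let $\eta>0$ be small, depending only on $n$ and $m$, and put $\delta=\eta$.

Choose finitely many disjoint nonempty open arcs $I_j$ of length less than $\eta$ and of total measure $1$. Choose $0<t_j<\nu(I_j)$ with $\sum t_j>1-\eta$. Let $\cU$ be the open set of probability measures that give each $I_j$ mass greater than $t_j$. Fix $\lambda_j\in I_j$, and a continuous function $f_j\ge0$ that is nonzero exactly on $I_j$.

By Corollary~\ref{regular:coro}(3) and (4), there are projections $p_j\in\overline{f_j(u)A^sf_j(u)}$ and $q_j\in\overline{f_j(v)A^sf_j(v)}$ with
\[
p_j\sim q_j,\qquad\tau(p_j)<t_j,\qquad\sum\tau(p_j)>1-\eta.
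\]
Put $p_0=p-\sum p_j$, so that $0<\tau(p_0)<\eta$. By cancellation we may conjugate $v$ so that $q_j=p_j$ for all $j$. Put $\lambda=\sum\lambda_jp_j$. The elements $(u-\lambda_j)p_j$ and $p_j(u-\lambda_j)$ have norm at most $\eta$, and for different $j$ they lie in orthogonal hereditary subalgebras. The same holds for $v$. By polar decomposition there are $u',v'\in U(p_0A^sp_0)$ with
\[
\|u-(u'+\lambda)\|=O(\eta),\qquad\|v-(v'+\lambda)\|=O(\eta).
\]
Hence $[u']=[v']$ and $\|\Delta(u')-\Delta(v')\|=O(\eta)$.

Now replace each $\lambda_j$ by a nearest $n$th root of unity, at the cost $O(1/n)$. Every $n$th root of unity is then an eigenvalue of $\lambda$ whose eigenprojection has trace at least $m-\eta$. Take $p_0'\sim p_0$ under the eigenprojection for $1$, and put $q=p_0+p_0'$. By Lemma~\ref{length:lemma}, the unitaries $u'+p_0'$ and $v'+p_0'$ are joined in $U(qA^sq)$ by a path of length $O(1+\eta/\tau(p_0))=O(\eta/\tau(q))$. So there is a chain
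\[
u'+p_0'=u_0,\ u_1,\ \dots,\ u_K=v'+p_0'
\]
in $U(qA^sq)$ with $\|u_k-u_{k-1}\|<1/n$ and $K\tau(q)=O(n\eta)$. If $\eta$ is small enough, each eigenprojection of $\lambda-p_0'$ for an $n$th root of unity dominates $4K$ orthogonal copies of $q$.

Put $s_l=-\pi+2\pi l/n$ and $\Omega=\diag(e^{is_0},\dots,e^{is_n})\otimes1_{2K}$. Write $\approx$ for unitary equivalence up to an error $O(1/n)$, in matrix algebras over $qA^sq$. It remains to show that
\begin{equation}\label{telescope:eq}
u_0\oplus1_{2K}\oplus\Omega\approx u_K\oplus1_{2K}\oplus\Omega.
\end{equation}

We claim that $y\oplus y^*\oplus\Omega\approx1_{2K}\oplus\Omega$ for every unitary $y\in M_K(qA^sq)$. Let $r_t$ be the $2\times2$ rotation matrix through the angle $t$, and put $a_t=(y\oplus1)r_t(y\oplus1)^*$. Then $a_tr_t^*\to y\oplus y^*$ as $t\to\pi/2$. For $0\le t<\pi/2$ the element $a_t+r_t$ has real part $2\cos t>0$, so $a_tr_t^*+1$ is invertible. Thus $y\oplus y^*$ is a limit of unitaries $e^{ih}$ with $\|h\|\le\pi$.

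For $s\in[-\pi,\pi]$, the ordered eigenvalues of $\diag(s,s_0,\dots,s_n)$ differ from those of $\diag(0,s_0,\dots,s_n)$ by at most $2\pi/n$. A self-adjoint matrix function on an interval is approximately diagonalizable with its eigenvalues in increasing order. So these two elements of $M_{n+2}(C[-\pi,\pi])$ are unitarily equivalent up to $O(1/n)$. Substituting $h$ for $s$ and exponentiating proves the claim.

Finally, put $y=u_1\oplus\dots\oplus u_K$ and $y'=u_0\oplus\dots\oplus u_{K-1}$. Then $u_0\oplus y=y'\oplus u_K$ and $\|y-y'\|<1/n$. Hence
\[
u_0\oplus y\oplus y^*\approx u_K\oplus y'\oplus y'^*.
\]
Applying the claim to $y$ and to $y'$ gives \eqref{telescope:eq}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unique:prop}]
By Corollary~\ref{regular:coro}(1) we may conjugate $\psi$ so that it agrees with $\phi$ on the constant matrices $\bigoplus M_{n_i}$. Let $\nu_i$ be the normalization of $\mu$ on $e_iCe_i=C(\Te)$. For suitable $\cG$ and $\delta$, the trace of $\phi(e_i)$ exceeds $\mu(e_i)/2$, and the distributions of $\phi(z_i)$ and $\psi(z_i)$ lie in any prescribed neighbourhood of $\nu_i$. Apply Lemma~\ref{unitary:lemma} to these two unitaries in $\phi(e_i)A^s\phi(e_i)$. Amplify the resulting unitaries by the matrix units, and add them up.
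\end{proof}

\section{Classification}\label{class:sec}

In this section $A=C^*(G;\sigma)$ and $D=C^*(G';\sigma')$ have the same torsion-free radical $H$, and hence the same center $R$. We begin with the main case, in which the isomorphism of invariants can be lifted.

\begin{theorem}\label{lift:thm}
Suppose that $G/H$ and $G'/H$ are infinite. Let $\Phi:K_*(A)\to K_*(D)$ be a graded isomorphism of $K_*(R)$-modules that is an order isomorphism on $K_0$. Then $\Phi$ is induced by an $R$-linear isomorphism $A^s\to D^s$.
\end{theorem}

By Corollary~\ref{regular:coro}(4), $\tau\circ\Phi$ is a positive multiple of $\tau$. Multiply $E$, and with it $\tau$ and $\Delta$, by a constant on $D$ so that $\tau\circ\Phi=\tau$. This does not affect the results of Sections~\ref{local:sec} and \ref{unique:sec}. Let us say that homomorphisms $\phi:C\to A^s$ and $\psi:C\to D^s$ from a circle algebra are \emph{matched} if
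\[
\psi_*=\Phi\circ\phi_*\quad\text{and}\quad\Delta\psi(z_i)=\Delta\phi(z_i)\ \text{ for all }i.
\]
The K\"unneth formula gives $K_*(R\otimes C)=K_*(R)\otimes K_*(C)$. Since $\Phi$ is a module map, matched homomorphisms therefore satisfy
\begin{equation}\label{module:eq}
\tilde\psi_*=\Phi\circ\tilde\phi_*.
\end{equation}

\begin{lemma}\label{exist:lemma}
Let $\mu$ be a faithful trace on a circle algebra $C$, and let $\phi_k:C\to A^s$ be homomorphisms with $E\phi_k\to\mu$. Then for large $k$ there are homomorphisms $\psi_k:C\to D^s$, matched with $\phi_k$, such that $E\psi_k\to\mu$. Moreover:
\begin{enumerate}
\item $\Delta\tilde\phi_k(U)-\Delta\tilde\psi_k(U)\to0$ for every unitary $U$ in a corner of $R\otimes C$;
\item $\|\tilde\phi_k(y)\|\to\|y\|$ and $\|\tilde\psi_k(y)\|\to\|y\|$ for every $y\in R\otimes C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Corollary~\ref{regular:coro} throughout. For large $k$ the classes $\Phi[\phi_k(e_i)]$ have positive trace. Define $\psi_k$ on the matrix units so that $\psi_k(e_i)$ has this class. Split $\psi_k(e_i)$ as $q_0+\sum_jq_j$, and choose $\lambda_j\in\Te$, in such a way that $0<\tau(q_0)<1/k$ and the measures $\sum_j\tau(q_j)\delta_{\lambda_j}$ converge to $\mu|_{e_iCe_i}$ as $k\to\infty$. Choose $v\in U(q_0D^sq_0)$ of class $\Phi[\phi_k(z_i)]$, and put
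\[
\psi_k(z_i)=e^{if}v+\sum_j\lambda_jq_j.
\]
The function $f\in C(X,\Re)$ changes $\Delta\psi_k(z_i)$ by $\tau(q_0)f$, so it can be chosen to make $\Delta\psi_k(z_i)=\Delta\phi_k(z_i)$. Then $\psi_k$ is matched with $\phi_k$, and $E\psi_k\to\mu$.

For (1), we may assume that $U$ is a unitary of $R\otimes C$. By the K\"unneth formula, some $U\oplus1_r$ is a product of exponentials $e^{ih}$ and of unitaries of the forms
\[
1+q\otimes(z_i-e_i),\qquad 1+(z-1)\otimes e_i,
\]
and their inverses. Here $q$ is a projection and $z$ a unitary in matrices over $R$. By Lemma~\ref{det:lemma}(2) and (3), $\Delta\tilde\phi_k$ and $\Delta\tilde\psi_k$ agree on the unitaries of these two forms. On $e^{ih}$ both converge to the class of $(\id\otimes\mu)(h)$.

For (2), suppose that $\|\tilde\phi_k(y)\|\le t<\|y\|$ for infinitely many $k$. Then these $\tilde\phi_k$ kill the nonzero positive element $b=(y^*y-t^2)_+$. But $E\tilde\phi_k(b)\to(\id\otimes\mu)(b)\ne0$, a contradiction. The same argument applies to $\psi_k$.
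\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift:thm}]
Fix dense sequences $(a_j)$ in $A^s$ and $(d_j)$ in $D^s$. We construct circle algebras $C_n$ with faithful traces $\mu_n$, matched homomorphisms $\phi_n:C_n\to A^s$ and $\psi_n:C_n\to D^s$, homomorphisms $\iota_n:C_n\to R\otimes C_{n+1}$, and finite sets $S_n\subset R\otimes C_n$. Write $\tilde\iota_n$ for the $R$-linear extension of $\iota_n$. We require the following.
\begin{enumerate}
\item[(a)] $S_{n+1}$ contains $\tilde\iota_n(S_n)$, and also the images of the first $n$ terms of a fixed dense sequence in $R\otimes C_m$, for each $m\le n$.
\item[(b)] $\|\tilde\phi_{n+1}\tilde\iota_n(y)-\tilde\phi_n(y)\|<2^{-n}$ for $y\in S_n$, and likewise for $\psi$.
\item[(c)] $\|\tilde\phi_n(y)\|>\|y\|-2^{-n}$ for $y\in S_n$, and likewise for $\psi$.
\item[(d)] For odd $n$, each of $a_1,\dots,a_n$ is within $2^{-n}$ of $\tilde\phi_{n+1}(S_{n+1})$. For even $n$, each of $d_1,\dots,d_n$ is within $2^{-n}$ of $\tilde\psi_{n+1}(S_{n+1})$.
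\end{enumerate}
Once $S_n$ is known, choose a finite set $F_n\subset C_n$ and $\ep_n>0$ such that homomorphisms agreeing within $\ep_n$ on $F_n$ have $R$-linear extensions agreeing within $2^{-n}$ on $S_n$. Let $(\cG_n,\delta_n)$ be given by Proposition~\ref{unique:prop} for $(C_n,\mu_n,F_n,\ep_n)$, for both $A$ and $D$. We also require:
\begin{enumerate}
\item[(e)] $\phi_n$ and $\psi_n$ are $(\cG_n,\delta_n/2)$-close to $\mu_n$.
\end{enumerate}

Start with $C_1=0$. Suppose that stage $n$ has been constructed and that $n$ is odd; for even $n$ interchange $A$ and $D$. Apply Proposition~\ref{local:prop} to $\phi_n$ and $\{a_1,\dots,a_n\}$, obtaining $C_{n+1}$, $\mu_{n+1}$, $\iota_n$, $S'$, and $\phi'_k$. Take the approximation so good that the error in part (3) of that proposition is less than $2^{-n}$, and that every $\tilde\phi'_k\iota_n$
\begin{itemize}
\item agrees with $\phi_n$ within $\ep_n$ on $F_n$, and agrees with it on $K$-theory;
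\item is $(\cG_n,2\delta_n/3)$-close to $\mu_n$;
\item has $\Delta$-values at the $z_i$ within $\delta_n/2$ of those of $\phi_n$.
\end{itemize}
This is possible because close projections are conjugate by a unitary close to $1$, and $E$ and $\Delta$ are continuous on a fixed corner. Choose $S_{n+1}\supset S'$ satisfying (a), and then choose $F_{n+1}$, $\ep_{n+1}$, $\cG_{n+1}$, and $\delta_{n+1}$.

Let $\psi'_k$ be given by Lemma~\ref{exist:lemma} for the sequence $\phi'_k$. By \eqref{module:eq},
\[
(\tilde\psi'_k\iota_n)_*=\Phi\circ(\tilde\phi'_k\iota_n)_*=\Phi\circ(\phi_n)_*=(\psi_n)_*.
\]
For $c\in C_n$, the functions $E\tilde\psi'_k\iota_n(c)$ and $E\tilde\phi'_k\iota_n(c)$ have the same limit. By Lemma~\ref{exist:lemma}(1), the difference of the $\Delta$-values of the two maps at $z_i$ tends to $0$. Hence Proposition~\ref{unique:prop} applies to $\psi_n$ and $\tilde\psi'_k\iota_n$ for all large $k$.

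Fix such a $k$, so large that $\phi'_k$ and $\psi'_k$ also satisfy (c) and (e) at stage $n+1$. Let $w$ be the unitary given by Proposition~\ref{unique:prop}, and put $\phi_{n+1}=\phi'_k$ and $\psi_{n+1}=\Ad(w)\circ\psi'_k$. These maps are matched and satisfy (b)--(e). This completes the induction.

Let $L=\varinjlim(R\otimes C_n,\tilde\iota_n)$. By (a) and (b), the maps $\tilde\phi_n$ and $\tilde\psi_n$ converge to $R$-linear homomorphisms $\phi:L\to A^s$ and $\psi:L\to D^s$. They are isometric by (c), and surjective by (d). By \eqref{module:eq} and the continuity of $K$-theory, $\psi_*=\Phi\circ\phi_*$. So $\psi\circ\phi^{-1}$ is the required isomorphism.
\end{proof}

The remaining case is essentially known. The last paragraph of the next proof is the classification of flat matrix bundles over tori, for which see \cite{DEKR,Chirvasitu}.

\begin{proposition}\label{finite:prop}
Suppose that $G/H$ and $G'/H$ are finite. Then $A$ and $D$ are both strongly Morita equivalent to $R$. If there is a graded isomorphism of $K_*(R)$-modules $\Phi:K_*(A)\to K_*(D)$ with $\Phi[1_A]=[1_D]$, then $A\cong D$.
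\end{proposition}
\begin{proof}
Choose finitely generated subgroups $G_0\subset G$ and $G'_0\subset G'$ that map onto $G/H$ and $G'/H$, and that meet $H$ in the same subgroup $H_0$. We are free to enlarge $H_0$. The radical on each of $G_0$ and $G'_0$ is $H_0$. By Theorem~\ref{known:thm} their twisted group algebras are the endomorphism algebras of vector bundles $\cE$ and $\cE'$ over the torus $X_0$. The algebras $A$ and $D$ are the pull-backs of these to $X$. This proves the first assertion.

These Morita equivalences identify $K_*(A)$ and $K_*(D)$ with $K_*(R)$, and the units with $[\cE]$ and $[\cE']$. So $\Phi$ is multiplication by an invertible element $\xi\in K^0(X)$, and $[\cE']=\xi[\cE]$. Hence $\xi$ has rank $1$, the two bundles have the same rank $m$, and
\[
c_1(\cE')=c_1(\cE)+mc_1(\xi)\quad\text{in }H^2(X;\Ze).
\]
After enlarging $H_0$, we have $c_1(\cE')\equiv c_1(\cE)$ modulo $m$ on $X_0$.

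The bundle $\End(\cE)$ is associated with the finite covering $\hat G_0\to X_0$, so it is flat. Its monodromy along the coordinate circles is given by automorphisms $\Ad(W_j)$ of $M_m$, where $W_iW_j=\zeta_{ij}W_jW_i$ with $\zeta_{ij}^m=1$. The $\zeta_{ij}$ are the components of the obstruction in $H^2(X_0;\Ze/m)$ to lifting the structure group to $\SU(m)$. Up to a universal sign, this obstruction is $c_1(\cE)$ modulo $m$. So $\End(\cE)$ and $\End(\cE')$ have the same $\zeta_{ij}$. Their monodromies are thus given by two $m$-dimensional representations of one rational noncommutative torus. Each is a direct sum of irreducible representations, and up to equivalence these form a single orbit of the connected dual group. So the two representations are homotopic, and $\End(\cE)\cong\End(\cE')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
By Lemma~\ref{reduction:lemma} we may assume that $A$ and $D$ are as in this section and that $\gamma$ is the identity. If $G/H$ is finite, then $K_0(A)_+\setminus\{0\}$ has a minimal element, namely the class of a line bundle. If $G/H$ is infinite, it has none, by Corollary~\ref{regular:coro}(4). So $G/H$ and $G'/H$ are both finite or both infinite.

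In the first case apply Proposition~\ref{finite:prop}. In the second, Theorem~\ref{lift:thm} gives an isomorphism $A^s\to D^s$ inducing $\Phi$, which proves (1). If $\Phi[1_A]=[1_D]$, then the image of $1_A$ is equivalent to $1_D$ by Corollary~\ref{regular:coro}(1), and so $A\cong D$.
\end{proof}

\begin{remark}\label{countable:remark}
For an infinite set $I$, the algebra $\bigotimes_IM_2$ is a twisted group algebra of $\bigoplus_I(\Ze/2)^2$. Its center and $K$-theory do not depend on $I$, but it is separable only for countable $I$. So both parts of Theorem~\ref{main:thm} fail for uncountable groups.
\end{remark}

\section{Opposite algebras}\label{opposite:sec}

We first make the invariant explicit for noncommutative tori. Let $\theta\in\cT_n$, and regard elements of $\Ze^n$ as row vectors. The radical is
\[
H_\theta=\{h\in\Ze^n:h\theta\in\Ze^n\}.
\]
In this section $e_1,\dots,e_n$ denotes the standard basis of $\Ze^n$. Let $\partial_j$ be contraction with the $j$th dual basis vector on the exterior algebra $\Lambda\Re^n$, and put $\partial_\theta=\sum_{i<j}\theta_{ij}\partial_j\partial_i$.

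Elliott \cite{Elliott84} showed that Connes's Chern character \cite{Connes80} is a graded isomorphism
\[
\ch:K_*(A_\theta)\to\exp(\partial_\theta)\Lambda\Ze^n\subset\Lambda\Re^n,
\]
with $\ch[1]=1$ and with degree zero component $\tau$; see also \cite{Rieffel88}. The odd part is obtained from the even part for $A_\theta\otimes C(\Te)$. Other sign conventions replace $\theta$ by $-\theta$ throughout, which does not affect what follows. The Chern character is multiplicative for tensor products, and multiplication by central elements is equivariant for the dual action. Hence $\ch([u_h]\cdot a)=h\wedge\ch(a)$ for $h\in H_\theta$.

The commutator of $\partial_\theta$ with $h\wedge$ is $\sum_j(h\theta)_j\partial_j$, and this commutes with $\partial_\theta$. So $\exp(-\partial_\theta)\circ\ch$ identifies $K_*(A_\theta)$ with $\Lambda\Ze^n$ in such a way that the unit is $1$, the class $[u_h]$ acts by
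\begin{equation}\label{action:eq}
T^\theta_h=h\wedge{}-\sum_j(h\theta)_j\partial_j,
\end{equation}
and the trace $\tau_\theta$ of an even monomial $e_{i_1}\cdots e_{i_{2m}}$, $i_1<\dots<i_{2m}$, is the Pfaffian of the corresponding principal submatrix of $\theta$.

\begin{corollary}\label{tori:coro}
Let $\theta\in\cT_n$ and $\theta'\in\cT_{n'}$. A unital homomorphism $A_\theta\to A_{\theta'}$ that maps the center into the center induces a homomorphism $\varrho:H_\theta\to H_{\theta'}$ and a parity-preserving homomorphism $\Phi:\Lambda\Ze^n\to\Lambda\Ze^{n'}$ with
\begin{equation}\label{criterion:eq}
\Phi(1)=1,\qquad\tau_{\theta'}\circ\Phi=\tau_\theta,\qquad\Phi T^\theta_h=T^{\theta'}_{\varrho(h)}\Phi\quad(h\in H_\theta).
\end{equation}
The algebras $A_\theta$ and $A_{\theta'}$ are isomorphic if and only if there is such a pair with $\varrho$ and $\Phi$ bijective.
\end{corollary}
\begin{proof}
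The first assertion holds because all tracial states agree on $K_0$, and every central unitary is homotopic to some $u_h$. Conversely, suppose that $\varrho$ and $\Phi$ are bijective. The trace ranges are equal, so $\theta$ and $\theta'$ are both rational or both nonrational. In the first case apply Proposition~\ref{finite:prop}. In the second, $\Phi$ is an order isomorphism by Corollary~\ref{regular:coro}(4), and Theorem~\ref{main:thm} applies.
\end{proof}

Recall that $A_\theta^{\op}\cong A_{-\theta}$, and note that $H_{-\theta}=H_\theta$.

\begin{proposition}\label{positive:prop}
If $\theta$ is rational or $\rank(H_\theta)\le2$, then $A_\theta\cong A_{-\theta}$.
\end{proposition}
\begin{proof}
A rational $\theta$ is congruent over $\Ze$ to a direct sum of $2\times2$ blocks and a zero block. Interchanging the two basis vectors in each $2\times2$ block changes its sign.

Let $\theta$ be nonrational. Let $J$ act on $\Lambda^j\Ze^n$ by $(-1)^{j(j-1)/2}$. Then $J1=1$ and $\tau_{-\theta}\circ J=\tau_\theta$. By \eqref{action:eq},
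\[
JT^\theta_ha=(-1)^jT^{-\theta}_hJa\qquad(a\in\Lambda^j\Ze^n).
\]
By Theorem~\ref{known:thm}, $K_*(A_\theta)$ is a free module $\Lambda H_\theta\otimes(N_0\oplus N_1)$, where $N_i\cong K_i(B)$ is free abelian of rank at least $2$. Consequently $K_*(A_{-\theta})=\Lambda H_\theta\otimes(JN_0\oplus JN_1)$.

Suppose that $H_\theta$ has a basis $x_1,x_2$, and write
\[
1=a+T^\theta_{x_1}b_1+T^\theta_{x_2}b_2+T^\theta_{x_1}T^\theta_{x_2}c,\qquad a,c\in N_0,\quad b_1,b_2\in N_1.
\]
By the Smith normal form we can choose $x_1,x_2$ so that $b_1$ and $b_2$ are multiples of distinct members of a basis of $N_1$. So there is an automorphism $g$ of $N_1$ with $gb_1=-b_1$ and $gb_2=b_2$. Applying $J$ gives
\[
1=Ja-T^{-\theta}_{x_1}Jb_1-T^{-\theta}_{x_2}Jb_2-T^{-\theta}_{x_1}T^{-\theta}_{x_2}Jc.
\]
Put $\varrho(x_1)=x_1$ and $\varrho(x_2)=-x_2$. Let $\Phi$ be the $\varrho$-semilinear bijection that equals $J$ on $N_0$ and $Jg$ on $N_1$. The two expressions for $1$ show that $\Phi(1)=1$. Each trace vanishes on the ranges of the corresponding operators $T_h$, so $\Phi$ preserves the trace. Now apply Corollary~\ref{tori:coro}. If $H_\theta$ has smaller rank, omit the terms that do not occur.
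\end{proof}

Smooth noncommutative tori that are not isomorphic to their opposites have long been known \cite{BCEN}. In the next example the center makes the $C^*$-algebra itself remember an orientation, modulo $3$.

\begin{proposition}\label{five:prop}
Let $t$ be irrational, and let
\[
\theta=\begin{pmatrix}
0&1/81&0&0&t\\
-1/81&0&1/9&0&0\\
0&-1/9&0&1/3&0\\
0&0&-1/3&0&1/9\\
-t&0&0&-1/9&0
\end{pmatrix}.
\]
Then no unital homomorphism $A_\theta\to A_{-\theta}$ maps the center into the center.
\end{proposition}
\begin{proof}
The group $H=H_\theta$ has the basis $x=81e_2$, $y=9e_3$, $z=9e_4$. Write $T_h^\pm$ and $\tau_\pm$ for the operators and the trace belonging to $\pm\theta$. By \eqref{action:eq},
\begin{align*}
T^\pm_x&=81e_2\wedge{}\pm(\partial_1-9\partial_3),\\
T^\pm_y&=9e_3\wedge{}\pm(\partial_2-3\partial_4),\\
T^\pm_z&=9e_4\wedge{}\pm(3\partial_3-\partial_5).
\end{align*}
Hence
\[
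\Omega^\pm:=T^\pm_xT^\pm_yT^\pm_z\equiv\pm\partial_5\partial_2\partial_1\pmod3.
\]
For both signs, the traces of the monomials of degree four are as follows, where $e_{ijkl}=e_ie_je_ke_l$:
\[
\begin{array}{c|ccccc}
&e_{1234}&e_{1235}&e_{1245}&e_{1345}&e_{2345}\\ \hline
\tau_\pm&1/243&t/9&1/729&t/3&1/81
\end{array}
\]
So the range of either trace is $\Gamma=\Ze\frac t9\oplus\Ze\frac1{729}$. Every even monomial other than $e_{1235}$ and $e_{1245}$ has trace in $3\Gamma$ and is killed by $\partial_5\partial_2\partial_1$. Define a homomorphism $r:\Gamma\to\Ze e_3\oplus\Ze e_4$ by $r(t/9)=-e_3$ and $r(1/729)=-e_4$. Checking on monomials, we obtain
\begin{equation}\label{mod3:eq}
\Omega^\pm b\equiv\pm r(\tau_\pm(b))\pmod3\qquad\text{for all even }b\in\Lambda\Ze^5.
\end{equation}

Suppose that $\varrho$ and $\Phi$ satisfy \eqref{criterion:eq} with $\theta'=-\theta$, and put $\kappa=\det\varrho$. Since the module is over the exterior algebra $\Lambda H$, we have $\Phi\Omega^+=\kappa\Omega^-\Phi$. Now $1\equiv\Omega^+(e_1e_2e_5)$ modulo $3$, and $\Phi(1)=1$. So $\kappa$ is not divisible by $3$.

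For $j=3,4$ choose an even $b$ with $r(\tau_+(b))=e_j$. By \eqref{mod3:eq},
\[
\Phi(e_j)\equiv\Phi\Omega^+b=\kappa\Omega^-\Phi b\equiv-\kappa r(\tau_-(\Phi b))=-\kappa e_j\pmod3.
\]
Since $T_h^\pm1=h$, we have $\varrho(h)=\Phi(h)$ for $h\in H$. Therefore $\varrho(y)+\kappa y$ and $\varrho(z)+\kappa z$ lie in $H\cap27\Ze^5=\Ze x+3H$.

Write $\langle h,h'\rangle=h\theta h'^{\,\rm t}$. Then $\langle x,y\rangle=81$, $\langle x,z\rangle=0$, and $\langle y,z\rangle=27$. Hence
\[
\langle\varrho(y),\varrho(z)\rangle\equiv27\kappa^2\equiv27\pmod{81}.
\]
For $h,h'\in H$ the element $h\wedge h'$ is divisible by $81$, and so
\[
T^\pm_hT^\pm_{h'}1=h\wedge h'\mp\langle h,h'\rangle\equiv\mp\langle h,h'\rangle\pmod{81}.
\]
Consequently, modulo $81\Lambda\Ze^5$,
\[
-27\equiv\Phi(T^+_yT^+_z1)=T^-_{\varrho(y)}T^-_{\varrho(z)}1\equiv27,
\]
which is false. The proposition now follows from the first assertion of Corollary~\ref{tori:coro}.
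\end{proof}

\begin{proof}[Proof of Theorem~\ref{opposite:thm}]
If $\theta\in\cT_n$ is nonrational, then $\rank(H_\theta)\le n-2$ by Theorem~\ref{known:thm}. So Proposition~\ref{positive:prop} covers all tori with $n\le4$.

For $n\ge5$ consider $A_\theta\otimes C(\Te^{n-5})$, with $\theta$ as in Proposition~\ref{five:prop}. Suppose that it is isomorphic to its opposite algebra $A_{-\theta}\otimes C(\Te^{n-5})$. Compose the isomorphism with the inclusion of $A_\theta$ and with evaluation at a point of $\Te^{n-5}$. This gives a unital homomorphism $A_\theta\to A_{-\theta}$ that maps the center into the center, a contradiction.
\end{proof}

Our last example is an infinite tensor product of matrix bundles. Such products were used for other purposes in \cite{HRW}.

\begin{proof}[Proof of Theorem~\ref{Morita opposite:thm}]
Let $H=\Ze^3$, with basis $x_1,x_2,x_3$. Assign to each prime $p$ one of the pairs $(k,l)=(1,2),(2,3),(3,1)$, using each pair infinitely often. Let $G\subset\Qe^3$ be generated by $H$ and by the elements $x_k/p$ and $x_l/p$, for all $p$. Then $G/H=\bigoplus_p(\Ze/p)^2$. Choose $\sigma$ on this quotient so that the summands are orthogonal for $\sigma^*$ and $\sigma^*(x_k/p,x_l/p)=e(1/p)$. The radical is $H$, and $X=\Te^3$.

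The algebra $A=C^*(G;\sigma)$ is the infinite tensor product over $C(X)$ of the algebras $\End(\cE_p)$, where $\End(\cE_p)$ is the pull-back of the rotation algebra $A_{1/p}$ from the $(k,l)$ coordinate torus. In the ring $P=K^0(X)=\Ze\oplus\Lambda^2H$ we have
\[
[\cE_p]=p+\omega_p,\qquad\omega_p=c_p\,x_k\wedge x_l.
\]
The monodromy matrices of $A_{1/p}$ do not commute, so $p\nmid c_p$ by the proof of Proposition~\ref{finite:prop}. On $K_0$, adjoining the factor $\End(\cE_p)$ is multiplication by $[\cE_p]$. Thus, as a $P$-module,
\[
K_0(A)=\bigcup_N\ \prod_{p\le N}(p+\omega_p)^{-1}P\ \subset\ P\otimes\Qe.
\]
Its localization at $p$ is $(p+\omega_p)^{-1}P_{(p)}$. For $A^{\op}$, each $\cE_p$ is replaced by its dual, and so $\omega_p$ is replaced by $-\omega_p$.

A Morita equivalence between $A$ and $A^{\op}$ would give $\varrho\in\GL(3,\Ze)$ and an isomorphism of the $K_0$-groups that is semilinear for the induced automorphism $\varrho_*$ of $P$. After tensoring with $\Qe$, this isomorphism has the form $a\mapsto\xi\,\varrho_*(a)$, with $\xi$ invertible in $P\otimes\Qe$. For all but finitely many $p$, the element $\xi$ is invertible in $P_{(p)}$. For these $p$,
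\[
(p+\varrho_*\omega_p)(p-\omega_p)^{-1}=1+(\varrho_*\omega_p+\omega_p)/p
\]
must lie in $P_{(p)}$. So for each of the three pairs, $\varrho_*(x_k\wedge x_l)\equiv-x_k\wedge x_l$ modulo infinitely many primes. Hence $\Lambda^2\varrho=-1$ on the rank three group $\Lambda^2H$. This is impossible, since $\det(\Lambda^2\varrho)=(\det\varrho)^2=1$.
\end{proof}

\end{document}
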